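\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}

\begin{document}

\title{Weakly product recurrent points and their orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point $x$ of a dynamical system $(X,T)$ is weakly product recurrent
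if $(x,y)$ is recurrent for every minimal point $y$ of every system.
Dong, Shao and Ye proved that the orbit closure of such a point has
dense minimal points. In this paper that necessary condition is
replaced by an intrinsic necessary and sufficient one: $x$ is weakly
product recurrent if and only if it belongs to every uniformly
recurrent closed subset of $X$ to which it is syndetically proximal.
In a minimal PI system such points are exactly the distal ones.

It is then shown that the orbit closures admit no comparable
description. The minimal subshifts containing a weakly product
recurrent point form a $\bSigma^1_2$-complete set, and in a single
minimal subshift these points can form a dense, meager, complete
coanalytic set. Two questions of Dong, Shao and Ye on disjointness are
also treated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Dynamical preliminaries}

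We follow the conventions of \cite{DSY}. A {\em topological dynamical
system} (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$
and a continuous surjection $T$. Orbits, recurrence and proximality
always refer to the action of $\Z_+=\{0,1,2,\ldots\}$, even when $T$
is invertible. We write $\omega(x)$ for the $\omega$-limit set of $x$,
and
$$N(x,U)=\{n\in\Z_+:T^nx\in U\},\qquad
N(U,V)=\{n\in\Z_+:U\cap T^{-n}V\ne\emptyset\}.$$

The families of syndetic sets, of piecewise syndetic sets and of sets
of positive upper Banach density are $\F_s$, $\F_{ps}$ and
$\F_{pubd}$. A set is {\em thickly syndetic} when its complement is
not in $\F_{ps}$. For a family $\F$, a point $x$ is {\em
$\F$-recurrent} if $N(x,U)\in\F$ for all neighborhoods $U$ of $x$.

The $\F_s$-recurrent points are the minimal points. A point is
$\F_{ps}$-recurrent exactly when its orbit closure is an {\em
$M$-system}, i.e.\ transitive with dense minimal points
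\cite[Lemma 2.1]{HY}. It is $\F_{pubd}$-recurrent exactly when its
orbit closure is an {\em $E$-system}, i.e.\ transitive with a fully
supported invariant measure \cite[Lemma 3.6]{HPY}.

A point is {\em distal} if it is proximal to no other point of its
orbit closure. By \cite[Theorem 9.11]{F81}, $x$ is distal if and only
if it is $IP^*$-recurrent, if and only if $(x,y)$ is minimal for all
minimal points $y$.

\subsection{Product recurrence and weak product recurrence}

A point $x$ is {\em $\F$-product recurrent} ($\F$-PR) if $(x,y)$ is
recurrent whenever $y$ is an $\F$-recurrent point of some t.d.s. The
$\F_s$-PR points are also called {\em weakly product recurrent}.
Furstenberg \cite{F81} proved that recurrence in pairs with all
recurrent points characterizes distality. Auslander and Furstenberg
\cite{AF} asked whether minimal points already suffice, and Haddad and
Ott \cite{HO} showed that they do not.

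Dong, Shao and Ye \cite{DSY} proved that an $\F_{ps}$-PR point is
minimal, and that the orbit closure of an $\F_s$-PR point is an
$M$-system. The first theorem received its final form from Oprocha and
Zhang \cite{OZ}: $\F_{ps}$-PR is the same as distal. See \cite{LLY}
for group actions and \cite{Wu} for the zero entropy variants.

For $\F_s$-PR points, sufficient conditions are given in
\cite{HO,DSY,O,OZ}. Glasner and Weiss \cite{GW} used doubly minimal
systems to obtain minimal examples which are not distal. Glasscock and
Le \cite{GL1,GL2} characterized combinatorially the sets of times
along which every minimal point recurs, and this applies to the sets
$N(x,U)\setminus\{0\}$ of an $\F_s$-PR point. We know of no earlier
characterization of $\F_s$-PR points by the dynamics of their own
system, of the kind that distality provides for product recurrence,
nor of a description of their orbit closures.

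\subsection{Disjointness}

Two t.d.s.\ $X$ and $Y$ are {\em disjoint}, $X\perp Y$, if $X\times Y$
is their only {\em joining}, i.e.\ the only closed invariant subset
projecting onto both coordinates \cite{F67}. Let $\M$ be the class of
minimal systems, $\M_{pi}$ that of minimal PI systems \cite{EGS}, and
$\M^\perp$, $\M_{pi}^\perp$ the classes of systems disjoint from all
their members. A transitive point of a system in $\M^\perp$ is
$\F_s$-PR \cite[Theorem 4.3]{DSY}. Following \cite{HY,HSY}, Huang,
Shao, Xu and Ye \cite{HSXY} proved that $X\in\M^\perp$ if and only if
$X$ has countably many minimal subsets, each disjoint from $X$, with
dense union.

\subsection{Main results of the paper}

We prove that $x\in X$ is $\F_s$-PR if and only if $x\in A$ for every
minimal point $A$ of the hyperspace $2^X$ to which $x$ is syndetically
proximal (Theorem \ref{main}). The theorem of Dong, Shao and Ye
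corresponds to one particular choice of $A$. As a consequence, the
question of Auslander and Furstenberg has a positive answer in minimal
PI systems (Corollary \ref{pi}).

One would next like to describe the orbit closures. For distal points
this is done by the theorems of Veech \cite{V} and Ellis \cite{E}. If
a minimal system has one distal point, then it has a residual set of
them, and up to an almost one-to-one extension it is a tower of
isometric and almost one-to-one extensions.

We show that no such theory exists for weak product recurrence. There
is a minimal subshift whose $\F_s$-PR points form a dense, meager,
complete coanalytic set (Theorem \ref{meager}). An almost one-to-one
extension may destroy all $\F_s$-PR points, and the set of minimal
subshifts which are orbit closures of $\F_s$-PR points is
$\bSigma^1_2$-complete (Theorem \ref{sigma}). Thus no Borel, analytic,
coanalytic or even $\bPi^1_2$ property of systems can replace
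``$M$-system'' in \cite[Theorem 4.5]{DSY} so as to give an exact
description.

Concerning disjointness, a transitive system is in $\M^\perp$ if and
only if it is an $M$-system in which a transitive point is proximal to
all minimal points (Theorem \ref{perp}). The class $\M^\perp$ is
closed under finite products (Theorem \ref{product}), which answers
the second part of \cite[Question 9.3]{DSY} for the class $\M$. Every
transitive system in $\M_{pi}^\perp$ is a weakly mixing $E$-system
(Theorem \ref{piperp}), which answers \cite[Question 7.13]{DSY}.

\subsection{Organization of the paper}

Section 2 contains the characterization of $\F_s$-PR points. In
Section 3 it is applied to a family of subshifts built from linear
codes, and this gives the results on orbit closures. Section 4 deals
with disjointness. Section 5 has a summary and two questions.

\section{$\F_s$-product recurrent points}

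The goal of this section is an intrinsic criterion for weak product
recurrence. Two observations from \cite{DSY} will be used freely. A
factor map sends $\F_s$-PR points to $\F_s$-PR points. If $x$ is
$\F_s$-PR and $x'$ is distal, then $(x,x')$ is $\F_s$-PR.

\subsection{Idempotents and the hyperspace}

The semigroup $\beta\Z_+$, written multiplicatively, acts on each
t.d.s.\ by $px=p\text{-}\lim T^nx$. This action commutes with
continuous equivariant maps. A {\em minimal idempotent} is an
idempotent lying in a minimal left ideal. For minimal idempotents we
write $v\sim u$ if $uv=v$ and $vu=u$. The following facts are
standard; see \cite{AAG,HS}.

\begin{enumerate}
\item[(E1)] A point $y$ is minimal if and only if $uy=y$ for some
minimal idempotent $u$. For all $x$ and all minimal idempotents $u$
one has $ux\in\omega(x)$.
\item[(E2)] The minimal subsets of the orbit closure of $x$ are the
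sets $Ix$, where $I$ is a minimal left ideal.
\item[(E3)] Given a minimal idempotent $u$, each minimal left ideal
contains some $v\sim u$.
\item[(E4)] A pair $(x,x')$ is proximal if and only if $px=px'$ for
some $p$, if and only if this holds for all $p$ in some minimal left
ideal.
\end{enumerate}

Let $2^X$ be the space of non-empty closed subsets of $X$, with the
Hausdorff metric and the map $A\mapsto TA$. Its minimal points are the
{\em uniformly recurrent closed sets}. The action of $p$ on $2^X$ is
the circle operation $A\mapsto p\circ A$ of \cite{EGS}. The use of the
hyperspace to study joinings goes back to \cite{G}, and is also
central in \cite{HSXY}. By passing to limits one sees that $a\in A$
implies $pa\in p\circ A$, and that for a closed invariant set
$W\subset X\times Y$,
\begin{equation}\label{circ}
A\times\{y\}\subset W\ \Longrightarrow\
(p\circ A)\times\{py\}\subset W.
\end{equation}

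\begin{de}
Let $(X,T)$ be a t.d.s.\ and $x\in X$. We say that $x$ is {\em
syndetically proximal} to $A\in 2^X$ if
$\{n\in\Z_+:d(T^nx,T^nA)<\ep\}$ is syndetic for every $\ep>0$. Here
$d$ is the distance from a point to a set. For a minimal idempotent
$u$ put
$$Q_u(x)=\{x'\in X: ux'=x',\ (x,x')\text{ is proximal}\},\qquad
A_u(x)=u\circ\overline{Q_u(x)}.$$
\end{de}

For singletons $A$, syndetic proximality is due to Clay \cite{C}. Note
that $ux\in Q_u(x)\subset A_u(x)$ and $u\circ A_u(x)=A_u(x)$.

\subsection{The characterization}

\begin{thm}\label{main}
For a point $x$ of a t.d.s.\ $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $x$ is $\F_s$-PR.
\item For every minimal point $y$ of every t.d.s., the orbit closure
of $(x,y)$ is an $M$-system.
\item If $x$ is syndetically proximal to a minimal point $A$ of $2^X$,
then $x\in A$.
\item $x\in A_u(x)$ for every minimal idempotent $u$.
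\end{enumerate}
\end{thm}

The equivalence of (1) and (2) can also be read off from the theorem
of Glasscock and Le \cite{GL2} that dynamically piecewise syndetic
sets are piecewise syndetic. The new conditions are (3) and (4), which
involve no system other than $X$.

Let $E=\{(x,A)\in X\times 2^X:x\in A\}$. It is closed and invariant.

\begin{lem}\label{sp}
A point $x$ is syndetically proximal to $A$ if and only if $E$
contains every minimal subset of the orbit closure of $(x,A)$.
\end{lem}

\begin{proof}
The function $\rho(x,A)=d(x,A)$ is continuous and its zero set is $E$.
Suppose that a minimal subset of the orbit closure is not contained in
$E$. Then it misses $E$, so $\rho>\ep$ on it for some $\ep>0$. The
orbit of $(x,A)$ therefore lies in $\{\rho>\ep\}$ along a thick set of
times. Conversely, if the orbit lies in $\{\rho\ge\ep\}$ along a thick
set, then some limit point has its whole orbit in $\{\rho\ge\ep\}$.
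This gives a minimal subset missing $E$.
\end{proof}

\begin{lem}\label{Au}
Let $u$ be a minimal idempotent and $x\in X$.
\begin{enumerate}
\item $x$ is syndetically proximal to $A_u(x)$.
\item If $y$ is a point of a t.d.s.\ and $uy=y$, then
$A_u(x)\times\{y\}\subset\omega((x,y))$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{Q}
Q_u(x)=\{vx:v\sim u\}.
\end{equation}
If $v\sim u$, then $u(vx)=vx$ and $v(vx)=vx$, so $vx\in Q_u(x)$. If
$x'\in Q_u(x)$, then (E4) and (E3) give $v\sim u$ with $vx=vx'$, and
$vx'=vux'=ux'=x'$.

(1) Write $A=A_u(x)$. By (E2) and (E3), each minimal subset of the
orbit closure of $(x,A)$ contains a point $(vx,v\circ A)$ with $v\sim
u$. Now $v\circ A=(vu)\circ A=u\circ A=A$ and $vx\in Q_u(x)\subset A$.
So this minimal set meets $E$ and hence lies in $E$. Apply Lemma
\ref{sp}.

(2) For $v\sim u$ we have $vy=vuy=y$, whence
$(vx,y)=v(x,y)\in\omega((x,y))$. By \eqref{Q},
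$\overline{Q_u(x)}\times\{y\}\subset\omega((x,y))$. Apply \eqref{circ}
with $p=u$.
\end{proof}

We also need a supply of minimal points. The first assertion below
extends \cite[Proposition 4.4]{DSY} and is contained in
\cite[Theorem B]{GL1}; see \cite{LY} for countable groups. A short
proof, which also yields the second assertion, is given in the next
subsection.

\begin{prop}\label{write}
Let $0\in B\subset\Z_+$. Assume that $\{n\in p\Z_+:n+F\subset B\}$ is
syndetic for all finite $F\subset B$ and all $p\in\N$. Then there is a
minimal point $\xi\in\{0,1\}^{\Z_+}$ with $\xi(0)=1$ and
$\supp\xi\subset B$.

If $0\in B$ and $B$ has lower Banach density $1$, then the assumption
holds, and the orbit closure of $\xi$ can be taken to be a factor of
an invertible minimal proximal extension of an odometer.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). Let $y$ be a minimal point of $(Y,S)$. Suppose
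that $N(x,U)\cap N(y,V)\notin\F_{ps}$ for some open sets $U\ni x$ and
$V\ni y$. The complement $H$ of this set is thickly syndetic. Put
$B=N(y,V)\cap(H\cup\{0\})$. For finite $F\subset B$ and $p\in\N$, the
set $\{n\in p\Z_+:n+F\subset B\}$ contains the intersection of
$$p\Z_+\cap N\Big(y,\bigcap_{t\in F}S^{-t}V\Big)
\qquad\text{and}\qquad \{n:n+F\subset H\}.$$
The first set is syndetic, because $y$ is minimal for $S^p$ too. The
second is thickly syndetic. So the intersection is syndetic, and
Proposition \ref{write} gives a minimal point $\xi$ with $\xi(0)=1$
and $N(x,U)\cap\supp\xi=\{0\}$. Then $(x,\xi)$ is not recurrent,
contrary to (1).

(2)$\Rightarrow$(3). Take $y=A$. Minimal points are dense in the orbit
closure of $(x,A)$, and they lie in the closed set $E$ by Lemma
\ref{sp}. Hence $(x,A)\in E$.

(3)$\Rightarrow$(4). The set $A_u(x)$ is a minimal point of $2^X$, so
Lemma \ref{Au}(1) applies.

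(4)$\Rightarrow$(1). Given a minimal point $y$, choose a minimal
idempotent $u$ with $uy=y$. Lemma \ref{Au}(2) gives
$(x,y)\in\omega((x,y))$.
\end{proof}

\begin{rem}
(1) Let $A$ be the closure of the set of minimal points in the orbit
closure of $x$. Then $TA=A$, and $x$ is syndetically proximal to $A$.
For this $A$, condition (3) is the conclusion of
\cite[Theorem 4.5]{DSY}.

(2) Singletons do not suffice in condition (3). The non-recurrent
sequence $01\,0011\,000111\cdots$ is syndetically proximal to
$\{0^\infty,1^\infty\}$, but to no single minimal point.
\end{rem}

Bronstein proved that an invertible minimal metric system $X$ is PI if
and only if every transitive subsystem of $X\times X$ with dense
minimal points is minimal; see \cite{W}. So we have

\begin{cor}\label{pi}
In an invertible minimal PI system a point is $\F_s$-PR if and only if
it is distal. Hence every such factor of the orbit closure of an
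$\F_s$-PR point has a distal point.
\end{cor}

\begin{proof}
Let $x$ be $\F_s$-PR and proximal to $x'$. As $x'$ is minimal, the
orbit closure of $(x,x')$ is an $M$-system, and so it is minimal. It
meets the diagonal, whence $x=x'$. The remaining assertions are clear.
\end{proof}

\subsection{Proof of Proposition \ref{write}}

By a $p$-block of a sequence we mean its restriction to an interval
$[ip,(i+1)p)$, $i\in\Z_+$. Start with $\xi^0=1_{\{0\}}$ and $p_0=1$.
Suppose that $p_k$ and $\xi^k$ are defined, with $\supp\xi^k\subset
B$. Let $w_k$ be the first $p_k$-block of $\xi^k$. The set
$$H_k=\{n\in p_k\Z_+:n+\supp w_k\subset B\}$$
is syndetic and contains $0$. Obtain $\xi^{k+1}$ from $\xi^k$ by
writing $w_k$ on $[n,n+p_k)$ for all $n\in H_k$. Then
$\supp\xi^{k+1}\subset B$. Choose a proper multiple $p_{k+1}$ of $p_k$
such that each interval of length $p_{k+1}$ meets $H_k$.

The word $w_{k+1}$ extends $w_k$. So $\xi=\lim\xi^k$ exists, begins
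with every $w_k$, and is supported in $B$. Every $p_{k+1}$-block of
$\xi^{k+1}$ contains $w_k$. For $m\ge k+1$, every $p_m$-block of
$\xi^{m+1}$ equals some $p_m$-block of $\xi^m$. By induction every
$p_{k+1}$-block of $\xi$ equals some $p_{k+1}$-block of $\xi^{k+1}$.
Thus $w_k$ occurs syndetically in $\xi$, and $\xi$ is minimal.

Now let $B$ have lower Banach density $1$. Then so does
$\{n:n+F\subset B\}$ for each finite $F$. Hence the assumption holds,
and we may take $p_{k+1}$ so large that more than half of the
$p_k$-blocks in each $p_{k+1}$-block of $\xi^{k+1}$ equal $w_k$. The
same is then true for $\xi$, so any two $p_{k+1}$-blocks of $\xi$
agree on $p_k$ consecutive places.

Let $Y$ be the natural extension of the orbit closure of $(0,\xi)$ in
$\big(\varprojlim\Z/p_k\Z\big)\times\{0,1\}^{\Z_+}$. It is minimal
because $0$ is distal. The sequences of two points of $Y$ over the
same point of the odometer are concatenations of $p_{k+1}$-blocks of
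$\xi$ with the same cutting places. They therefore agree on
arbitrarily long intervals of $\Z_+$, and the two points are proximal.
\qed

\section{Orbit closures of $\F_s$-product recurrent points}

Here we determine how complicated the set of $\F_s$-PR points and the
class of their orbit closures can be. For descriptive set theory we
refer to \cite{K}. Completeness is meant with respect to Borel
reductions, and the space of subshifts carries the Hausdorff topology.
In any t.d.s.\ the pairs $(x,A)$ violating Theorem \ref{main}(3) form
a Borel set, so the set of $\F_s$-PR points is coanalytic. We will
prove

\begin{thm}\label{meager}
There is a minimal subshift $X\subset\{0,1\}^{\Z}$ whose set of
$\F_s$-PR points is dense, meager and $\bPi^1_1$-complete.
\end{thm}

\begin{thm}\label{sigma}
The set of minimal subshifts on four symbols which are orbit closures
of $\F_s$-PR points is $\bSigma^1_2$-complete. Moreover, there is a
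minimal system with an $\F_s$-PR point which has a minimal almost
one-to-one extension with no such point.
\end{thm}

Reductions from trees to dynamical properties were used by Beleznay
and Foreman \cite{BF} for the class of distal flows. In our
construction all trees are coded by points of one minimal system.

\subsection{A minimal subshift}

Let $\cS_k$ be the set of all subsets of $\{0,\ldots,k-1\}$. Let $C_k$
be the vector space over $\mathbb{F}_2=\{0,1\}$ with basis
$\{e_S:S\in\cS_k\}$. Thus $C_0=\mathbb{F}_2$ and $C_k\subset
C_{k+1}$. We write $c(S)$ for the coordinates of $c\in C_k$. For
$R\subset\cS_k$ define a linear map $L_R:C_{k+1}\to C_k$ by
\begin{equation}\label{L}
(L_Rc)(S)=c(S)+1_R(S)\,c(S\cup\{k\}),\qquad S\in\cS_k.
\end{equation}
So $L_R$ is the identity on $C_k$, and it sends $e_{S\cup\{k\}}$ to
$e_S$ if $S\in R$ and to $0$ otherwise.

A {\em digit} of level $k$ is a pair $(R,t)$ with $R\subset\cS_k$ and
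$t\in C_k$. It defines the affine map $\phi_{(R,t)}(c)=L_Rc+t$. Order
$C_k$ linearly, and identify the set $D_k$ of digits with
$\{0,\ldots,|D_k|-1\}$ in such a way that $(R,t)<(R',t')$ whenever
$t<t'$. For $k\ge1$ fix $t_k^*\in C_k$ which is neither first nor
last, and put $t_0^*=0$.

Let $p_0=1$ and $p_{k+1}=|D_k|p_k$. For $c\in C_k$ define binary words
$W_k(c)$ and $V_k(c)$ of length $p_k$ by $W_0(c)=V_0(c)=c$ and
$$W_{k+1}(c)=\prod_{(R,t)\in D_k}W_k(L_Rc+t),\qquad
V_{k+1}(c)=\prod_{(R,t)\in D_k}V_k(L_Rc).$$
The products are concatenations in increasing order. By induction
$V_k$ is linear and
$$W_k(c+a)=W_k(c)+V_k(a).$$
Taking $R=\emptyset$ and $R=\cS_k$ in \eqref{L} shows inductively that
$V_k$, and hence $W_k$, is injective.

Let $G=\prod_kD_k$ be the odometer with the map $z\mapsto z+1$. Write
$z_k=(R_k(z),t_k(z))$ and $r_k(z)=\sum_{j<k}z_jp_j$. The {\em
$k$-intervals} of $z$ are the translates of
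$$I_k(z)=[-r_k(z),\,p_k-r_k(z))\subset\Z$$
by multiples of $p_k$. For $N>k$, the $k$-interval starting at
$-r_N(z)+\sum_{j=k}^{N-1}d_jp_j$, where $d_j\in D_j$, is said to have
{\em address} $(d_k,\ldots,d_{N-1})$ in $I_N(z)$. The address of
$I_k(z)$ is $(z_k,\ldots,z_{N-1})$. If a sequence carries the word
$W_N(c)$ on $I_N(z)$, then it carries
$W_k(\phi_{d_k}\cdots\phi_{d_{N-1}}c)$ on the interval with address
$(d_k,\ldots,d_{N-1})$. The same holds for the words $V$, with the
linear parts of these maps.

Call $z$ {\em regular} if $t_k(z)=t_k^*$ for infinitely many $k$. In
this case the intervals $I_k(z)$ increase to $\Z$, and adding $\pm1$
changes only finitely many digits of $z$.

Let $\Omega$ be the set of $(z,x)\in G\times\{0,1\}^\Z$ such that, for
every $k$, the sequence $x$ carries a word of the form $W_k(c)$ on
each $k$-interval of $z$. It is closed and invariant under
$(z,x)\mapsto(z+1,\sigma x)$, where $\sigma$ is the shift. The points
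of $\Omega$ over a regular $z$ correspond to the sequences $c_k\in
C_k$ with $c_k=\phi_{z_k}(c_{k+1})$, through $x|_{I_k(z)}=W_k(c_k)$.
One such sequence is $c_0=0$, $c_{k+1}=c_k+t_k(z)$. It gives a point
$(z,x_z)$ which depends continuously on the regular point $z$.

As $t$ ranges over all of $C_k$, each word $W_{k+1}(c)$ has every
$W_k(c')$ among its constituents. Consequently a point of $\Omega$
over a regular $z$ lies in the $\omega$-limit set of every point of
$\Omega$. So $\Omega$ has a unique minimal subset $\wX$, and $\wX$
contains all points of $\Omega$ over regular points. Let
$X\subset\{0,1\}^\Z$ be the projection of $\wX$. It is a minimal
subshift.

\begin{de}
An infinite set $B\subset\Z_+$ is a {\em branch} of $z\in G$ if
$B\cap[0,j)\in R_j(z)$ for all but finitely many $j\in B$.
\end{de}

Both theorems rest on the following exact description.

\begin{prop}\label{branch}
Let $(z,x)\in\wX$ with $z$ regular. Then $x$ is $\F_s$-PR if and only
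if $z$ has no branch.
\end{prop}

\subsection{Proof of Proposition \ref{branch}}

Write $R_k=R_k(z)$ and $I_k=I_k(z)$. A {\em thread} is a sequence
$a_k\in C_k$ with $a_k=L_{R_k}a_{k+1}$. It determines
$\eta\in\{0,1\}^\Z$ by $\eta|_{I_k}=V_k(a_k)$. The points of $\wX$
over $z$ are exactly the points $(z,x+\eta)$ with $\eta$ of this form,
addition being modulo $2$.

\medskip

Suppose first that $B$ is a branch, say $B\cap[0,j)\in R_j$ for all
$j\in B$ with $j\ge m$. The vectors $a_k=e_{B\cap[0,k)}$, $k\ge m$,
extend to a thread, and the corresponding $\eta$ is non-zero. For
$k\ge m$ and every $R\subset\cS_k$ we have $L_Ra_{k+1}\in\{a_k,0\}$.
So on each $k$-interval $\eta$ carries $V_k(a_k)$ or the zero word.

If moreover $k\in B$, then $L_\emptyset a_{k+1}=0$, and therefore
$\eta$ has $p_k$ consecutive zeros in every $(k+1)$-interval. Since
$B$ is infinite, $x$ is syndetically proximal to $\{x+\eta\}$. The
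point $x+\eta\in X$ is minimal and differs from $x$. By Theorem
\ref{main}(3), $x$ is not $\F_s$-PR.

\medskip

Suppose now that $z$ has no branch. We verify Theorem \ref{main}(4),
regarding $x$ as a point of the full shift. Let $u$ be a minimal
idempotent. Since $uz=z$, we have $(z,ux)\in\wX$, so $\eta=x-ux$ comes
from a thread $(a_k)$. As $x$ and $ux$ are proximal, for each $M$ the
sequence $\eta$ vanishes on some $M$-interval. Fix $k$. We will find a
point of $Q_u(x)$ which agrees with $x$ on $I_k$.

\medskip
\noindent{\bf Step 1:} {\em There are $m>k$ and $b\in C_m$ such that}
\begin{equation}\label{b}
L_{R_k}\cdots L_{R_{m-1}}b=a_k,\qquad
\supp b\subset\supp a_M\ \text{ for all }M\ge m.
\end{equation}

Let $S\in\supp a_k$. We define sets $S_j\in\supp a_j$ for $j\ge k$,
starting from $S_k=S$. If $a_{j+1}(S_j)=1$, put $S_{j+1}=S_j$.
Otherwise \eqref{L} forces $S_j\in R_j$ and
$a_{j+1}(S_j\cup\{j\})=1$, and we put $S_{j+1}=S_j\cup\{j\}$. In both
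cases $L_{R_j}e_{S_{j+1}}=e_{S_j}$.

If the second case occurred infinitely often, then $\bigcup_jS_j$
would be a branch. Hence $S_j$ is eventually equal to a set $\widehat
S$, and $\widehat S\cap[0,k)=S$. Take $m>k$ so large that all these
sequences are constant from $m$ on. Then $b=\sum_{S\in\supp
a_k}e_{\widehat S}$ satisfies \eqref{b}.

\medskip

Let $\pi$ be the periodic sequence carrying $V_m(b)$ on every
$m$-interval. By \eqref{b}, $\pi=\eta$ on $I_k$. All maps $L_R$ of
level at least $m$ fix $b$, so for $M\ge m$ the sequence $\pi$ carries
$V_M(b)$ on every $M$-interval.

\medskip
\noindent{\bf Step 2:} {\em For each $M\ge m$ we have $\eta=\pi$ on
some $M$-interval contained in $\N$.}

\medskip
Choose $N>M$ such that $t_{N-1}(z)=t^*_{N-1}$ and $I_N$ contains an
$M$-interval on which $\eta$ vanishes. Let $R'_M,\ldots,R'_{N-1}$ be
the first components of its address. Then
\begin{equation}\label{two}
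L_{R_M}\cdots L_{R_{N-1}}a_N=a_M,\qquad
L_{R'_M}\cdots L_{R'_{N-1}}a_N=0.
\end{equation}
We combine the two addresses. For $M\le j<N$ put
$$R''_j=\{S'\in R_j:S'\cap[0,M)\in\supp b\}\cup
\{S'\in R'_j:S'\cap[0,M)\notin\supp b\}.$$

For $j\ge M$, the space $C_j$ is the direct sum of the subspaces
$$C_j^S=\operatorname{span}\{e_{S'}:S'\in\cS_j,\ S'\cap[0,M)=S\},
\qquad S\in\cS_M.$$
Each $L_R$ maps $C^S_{j+1}$ into $C^S_j$. On $C^S_{j+1}$ the map
$L_{R''_j}$ equals $L_{R_j}$ if $S\in\supp b$, and equals $L_{R'_j}$
otherwise. By \eqref{two} and \eqref{b}, the $S$-coordinate of
$L_{R''_M}\cdots L_{R''_{N-1}}a_N$ is $a_M(S)=1$ in the first case and
$0$ in the second. So this vector is $b$.

Let $t''_j$ be the last element of $C_j$. On the $M$-interval with
address $((R''_j,t''_j))_{M\le j<N}$ the sequence $\eta$ carries
$V_M(b)$, as does $\pi$. The top digit of this address exceeds
$z_{N-1}$. Hence the interval lies to the right of $I_{N-1}$, and so
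in $\N$.

\medskip
\noindent{\bf Step 3:} {\em Conclusion.}

\medskip
Put $x'=ux+\pi$. Addition is a continuous equivariant map and $u$
fixes periodic points, so $ux'=x'$. Since $x-x'=\eta-\pi$, Step 2
shows that $(x,x')$ is proximal. Thus $x'\in Q_u(x)$, and $x'=x$ on
$I_k$. As $k$ was arbitrary, $x\in\overline{Q_u(x)}\subset A_u(x)$.
\qed

\subsection{Trees and the proof of Theorem \ref{meager}}

A {\em tree} is a set of finite sequences in $\Z_+$ closed under
initial segments. It is {\em well-founded} if it has no infinite path.
Trees form a compact metrizable space. Every coanalytic subset of a
Cantor space is the preimage of the set of well-founded trees under a
continuous map \cite[27.1]{K}.

Given a tree $\tau$, call a set $\{j_1<\cdots<j_r\}$ {\em
$\tau$-admissible} if there is $(m_1,\ldots,m_r)\in\tau$ with $m_i\le
j_i$ for all $i$. Define a regular point $z(\tau)\in G$ by
$$z(\tau)_j=\big(\{S\in\cS_j:S\cup\{j\}\text{ is
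$\tau$-admissible}\},\ t_j^*\big).$$
Each digit is decided by finitely many sequences, so $\tau\mapsto
z(\tau)$ is continuous. For a non-empty compact set $K$ of trees put
$$E_j(K)=\{z(\tau)_j:\tau\in K\},\qquad
G_K=\{z\in G:z_j\in E_j(K)\text{ for infinitely many }j\}.$$
The set $G_K$ is dense and invariant, and its points are regular.

\begin{lem}\label{trees}
If $\tau$ is well-founded, then $z(\tau)$ has no branch. If $K$
contains no well-founded tree, then every $z\in G_K$ has a branch.
\end{lem}

\begin{proof}
Let $\{j_1<j_2<\cdots\}$ be a branch of $z(\tau)$. Its long initial
segments are $\tau$-admissible. So the finitely branching tree of all
$(m_1,\ldots,m_r)\in\tau$ with $m_i\le j_i$ for all $i$ is infinite.
By K\"onig's lemma $\tau$ has an infinite path.

Let $z\in G_K$. There are an infinite set $J$ and trees $\tau_j\in K$
with $z_j=z(\tau_j)_j$ for $j\in J$. Shrinking $J$, we may assume that
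$\tau_j\to\tau\in K$. Let $(m_1,m_2,\ldots)$ be a path of $\tau$.
Choose $j_1<j_2<\cdots$ in $J$ with $j_r\ge m_r$ and
$(m_1,\ldots,m_r)\in\tau_{j_r}$. Then $\{j_1,\ldots,j_r\}$ is
$\tau_{j_r}$-admissible, i.e.\ $\{j_1,\ldots,j_{r-1}\}\in R_{j_r}(z)$.
So $\{j_1,j_2,\ldots\}$ is a branch of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meager}]
Let $P$ be the set of $\F_s$-PR points of $X$. By Proposition
\ref{branch} and Lemma \ref{trees} with $K=\{\tau\}$, we have
$x_{z(\tau)}\in P$ if and only if $\tau$ is well-founded. The map
$\tau\mapsto x_{z(\tau)}$ is continuous, so $P$ is
$\bPi^1_1$-complete. Being non-empty and invariant, $P$ is dense.

The regular $z$ for which $\{j:R_j(z)=\cS_j\}$ is infinite form a
residual subset of $G$, and for such $z$ this set of indices is a
branch. Factor maps of minimal systems are semi-open, so they pull
meager sets back to meager sets. By Proposition \ref{branch}, the
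preimage of $P$ in $\wX$ is therefore meager. Now $P$ has the Baire
property. If it were not meager, it would be residual in a non-empty
open set, and the same would hold for its preimage. Hence $P$ is
meager.
\end{proof}

By \cite{HSXY}, for a system with dense minimal points, countably many
of its minimal subsets certify membership in $\M^\perp$. Weak product
recurrence behaves differently.

\begin{cor}
Let $X$ be as above and let $Y_1,Y_2,\ldots$ be any minimal systems.
Then a generic $x\in X$ is not $\F_s$-PR, although $(x,y)$ is
recurrent for all $i$ and all $y\in Y_i$.
\end{cor}

\begin{proof}
The non-recurrent points of $X\times Y_i$ form a $\sigma$-compact set.
Its projection to $X$ is $\sigma$-compact and misses the dense set
$P$, so it is meager.
\end{proof}

\subsection{Proof of Theorem \ref{sigma}}

Let $K$ be a non-empty compact set of trees. We use a standard
Toeplitz construction to remove all $\F_s$-PR points which do not lie
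over $G_K$. Let $O_K\supset G_K$ be the open set of $z\in G$ with
$z_j\in E_j(K)$ for some $j\ge1$. Let $g_K(z)\in\{0,1\}$ be the parity
of the least such $j$; this function is locally constant on $O_K$. For
$z\in G_K$ put $\gamma_z=(g_K(z+n))_{n\in\Z}$, and define
$$\wX_K=\overline{\{(z,x,\gamma_z):(z,x)\in\wX,\ z\in G_K\}}.$$
By continuity of $g_K$,
\begin{equation}\label{g}
(z,x,\gamma)\in\wX_K,\ \ z+n\in O_K\quad\Longrightarrow\quad
\gamma(n)=g_K(z+n).
\end{equation}
So each point of $\wX$ over $G_K$ has a unique lift. A minimal subset
of $\wX_K$ projects onto $\wX$, and hence contains all these lifts.
Thus $\wX_K$ is a minimal almost one-to-one extension of $\wX$. Let
$X_K$ be its image under $(z,x,\gamma)\mapsto(x,\gamma)$, a minimal
subshift on four symbols.

\begin{lem}\label{XK}
If $K$ contains a well-founded tree, then $\wX_K$ and $X_K$ have
$\F_s$-PR points. Otherwise neither of them has one.
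\end{lem}

\begin{proof}
Let $\tau\in K$ be well-founded and $z=z(\tau)\in G_K$. Then $x_z$ is
$\F_s$-PR. The return times of $(z,\gamma_z)$ to any neighborhood
contain some $p_k\Z_+$, so $(z,\gamma_z)$ is distal. Hence
$(z,x_z,\gamma_z)$ and its image in $X_K$ are $\F_s$-PR.

Assume that $K$ contains no well-founded tree, and let
$(z,x,\gamma)\in\wX_K$. It suffices to show that one of $x$, $\gamma$
is not $\F_s$-PR. If $z\in G_K$, this holds for $x$ by Lemma
\ref{trees} and Proposition \ref{branch}.

Let $z\notin G_K$. For $j\ge1$ the digit $0$ is not in $E_j(K)$.
Replacing finitely many digits of $z$ by $0$, we find $n\in\Z$ with
$z+n\notin O_K$. For each $k\ge1$ there is a point of $G_K$ which
agrees with $z+n$ below level $k$ and whose digit of level $k$ is in
$E_k(K)$. At this point $g_K$ is the parity of $k$. Letting
$k\to\infty$ along a suitable parity, we get by compactness a point
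$(z,x',\gamma')\in\wX_K$ with $\gamma'(n)\ne\gamma(n)$.

For each $\ell$ the open set $\bigcap_{|i|\le\ell}(O_K-i)$ contains
$G_K$, so the orbit of $z$ visits it syndetically. By \eqref{g},
$\gamma$ and $\gamma'$ agree on $[s-\ell,s+\ell]$ for every visit time
$s$. Thus $\gamma$ is syndetically proximal to $\{\gamma'\}$, where
$\gamma'\ne\gamma$ is minimal. By Theorem \ref{main}(3), $\gamma$ is
not $\F_s$-PR.
\end{proof}

The system $\wX$ has $\F_s$-PR points, namely $(z(\tau),x_{z(\tau)})$
for well-founded $\tau$. If $K$ consists of one tree with an infinite
path, then $\wX_K$ has none. This proves the second assertion of the
theorem.

Let $\mathcal W$ be the set in the first assertion. A subshift belongs
to $\mathcal W$ if and only if it is minimal and meets the coanalytic
set of $\F_s$-PR points of the full shift. Minimality is a Borel
condition, so $\mathcal W$ is $\bSigma^1_2$.

The map $K\mapsto X_K$ is Borel. Indeed, suppose that a word $w$
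occurs in $X_K$. Then it occurs in some $(x,\gamma_z)$ with
$(z,x)\in\wX$ and $z\in G_K$. The finitely many values $g_K(z+n)$
involved depend on $K$ only through finitely many of the sets
$E_j(K)$, and these are locally constant in $K$. For $K'$ near $K$,
\eqref{g} shows that $w$ occurs in any lift of $(z,x)$ to $\wX_{K'}$.
So $\{K:w\text{ occurs in }X_K\}$ is open for every $w$, which proves
the claim.

Finally let $H\subset\{0,1\}^\N$ be $\bSigma^1_2$. It is the
projection of a coanalytic subset of $\{0,1\}^\N\times\{0,1\}^\N$.
Hence there is a continuous map
$(\alpha,\beta)\mapsto\tau(\alpha,\beta)$ such that $\alpha\in H$ if
and only if $\tau(\alpha,\beta)$ is well-founded for some $\beta$. The
compact set $K_\alpha=\{\tau(\alpha,\beta):\beta\in\{0,1\}^\N\}$
depends continuously on $\alpha$. By Lemma \ref{XK}, $\alpha\in H$ if
and only if $X_{K_\alpha}\in\mathcal W$.
\qed

\section{Disjointness}

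This section collects three results on $\M^\perp$ and
$\M_{pi}^\perp$. Recall that systems in $\M^\perp$ have dense minimal
points \cite{HY}.

\subsection{Disjointness for $\M$}

In the transitive case, disjointness from the minimal subsets in the
criterion of \cite{HSXY} can be weakened to proximality.

\begin{thm}\label{perp}
Let $x$ be a transitive point of a transitive t.d.s.\ $(X,T)$. The
following are equivalent.
\begin{enumerate}
\item $X\in\M^\perp$.
\item $X$ is an $M$-system and $x$ is proximal to every minimal point
of $X$.
\item $A_u(x)=X$ for every minimal idempotent $u$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). If $x'\in X$ is minimal, then $\omega((x,x'))$ is
a joining of $X$ with the orbit closure of $x'$. So it contains
$(x',x')$.

(2)$\Rightarrow$(3). Here $Q_u(x)=uX$. This set is invariant and meets
every minimal subset, so it is dense. Thus $A_u(x)=u\circ X=X$.

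(3)$\Rightarrow$(1). A joining $J$ of $X$ with a minimal system $Y$
contains some point $(x,y)$. By (E1) and Lemma \ref{Au}(2) it contains
$X\times\{y\}$. Hence $J=X\times Y$.
\end{proof}

For powers of one transitive system, the second assertion of the next
theorem is due to Huang, Shao and Ye \cite{HSY}.

\begin{thm}\label{product}
Let $Y$ be minimal. If $X_1\perp Y$, $X_1$ has dense minimal points
and $X_2\in\M^\perp$, then $(X_1\times X_2)\perp Y$. In particular,
$\M^\perp$ is closed under finite products.
\end{thm}

\begin{proof}
Let $J\subset X_1\times X_2\times Y$ be a joining of $X_1\times X_2$
and $Y$. For a minimal set $N\subset X_2$, the set
$$\{(x_1,y):(x_1,x_2,y)\in J\text{ for some }x_2\in N\}$$
is a joining of $X_1$ and $Y$. So it is $X_1\times Y$.

Now let $W\subset X_1\times Y$ be a minimal set, and put
$$J_W=\{((x_1,y),x_2)\in W\times X_2:(x_1,x_2,y)\in J\}.$$
By the first paragraph $J_W$ projects onto $W$, and its projection to
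$X_2$ meets every minimal set. That projection is closed and
invariant, so it is $X_2$. Since $X_2\perp W$, we get $J_W=W\times
X_2$. The minimal sets $W$ have dense union in $X_1\times Y$
\cite[Theorem 6.4]{DSY}, so $J$ is the whole product.
\end{proof}

\subsection{Disjointness for $\M_{pi}$}

Weakly mixing $M$-systems lie in $\M_{pi}^\perp$
\cite[Theorem 7.10]{DSY}. For a result in the other direction we use
two known facts.

\begin{enumerate}
\item[$\bullet$] If $A\subset\Z$ has positive upper Banach density,
then $A-A$ contains, up to a set of upper Banach density zero, a {\em
Bohr set} $\{n:\|n\theta\|<\ep\}$, where $\theta$ is a point of a
finite-dimensional torus and $\ep>0$ \cite{Fo}.
\item[$\bullet$] A transitive system is weakly mixing if $N(U,U)$
contains two consecutive integers for every non-empty open $U$
\cite[Lemma 5.1]{HY}.
\end{enumerate}

\begin{thm}\label{piperp}
Every transitive t.d.s.\ in $\M_{pi}^\perp$ is a weakly mixing
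$E$-system.
\end{thm}

\begin{proof}
Let $U$ be open and non-empty, and let $x\in U$ be a transitive point.
Suppose that $N(x,U)\notin\F_{pubd}$. Apply the second part of
Proposition \ref{write} to $B=\{0\}\cup(\Z_+\setminus N(x,U))$. The
orbit closure $Y$ of the resulting point $\xi$ is a factor of a
minimal PI system, so $X\perp Y$. The set $\omega((x,\xi))$ is a
joining, and therefore $(x,\xi)$ is recurrent. This contradicts
$N(x,U)\cap\supp\xi=\{0\}$. Hence $X$ is an $E$-system.

The set $N(U,U)$ contains the non-negative elements of
$N(x,U)-N(x,U)$. So for each non-empty open $U$ there is a Bohr set
$B_U$ such that $(B_U\cap\Z_+)\setminus N(U,U)$ has density zero.

Fix $U$ and $x$ as above, and write $B_U=\{n:\|n\theta\|<\ep\}$. Since
$X$ is disjoint from the minimal rotation generated by $\theta$, there
is $n\ge1$ with $T^nx\in U$ and $n-1\in B_U$. Put $U'=U\cap T^{-n}U$.
Then $n+N(U',U')\subset N(U,U)$. The set of $m\in B_{U'}$ with
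$m+n-1\in B_U$ contains a Bohr set, and so has positive density. Hence
some such $m\ge0$ satisfies both $m\in N(U',U')$ and $m+n-1\in
N(U,U)$. Then $m+n-1$ and $m+n$ lie in $N(U,U)$, and $X$ is weakly
mixing.
\end{proof}

\section{More discussions}

\subsection{Summary}

Let $x$ be a transitive point of $X$. The sets $A_u(x)$ distinguish
three properties, as in Table \ref{tab}. For the first row, note that
$Q_u(x)=\{x\}$ if $x$ is distal. Conversely, $A_u(x)=\{x\}$ forces
$ux=x$; if this holds for all $u$, then $(x,y)$ is minimal for every
minimal $y$. The other rows are Theorems \ref{main} and \ref{perp}.

\begin{table}[!h]
\caption{The sets $A_u(x)$}\label{tab}
\begin{tabular}{|l|l|}\hline
Property & Condition for all minimal idempotents $u$\\ \hline
$x$ is distal & $A_u(x)=\{x\}$\\ \hline
$x$ is $\F_s$-PR & $x\in A_u(x)$\\ \hline
$X\in\M^\perp$ & $A_u(x)=X$\\ \hline
\end{tabular}
\end{table}

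\subsection{Questions}

The proof of Theorem \ref{main} uses condition (2) only for points of
$2^X$. We do not know whether points of $X$ suffice in the minimal
case.

\begin{ques}
Let $X$ be minimal and $x\in X$. If the orbit closure of $(x,x')$ is
an $M$-system for all $x'\in X$, must $x$ be $\F_s$-PR?
\end{ques}

By Theorem \ref{piperp}, the transitive members of $\M_{pi}^\perp$ lie
between the weakly mixing $M$-systems and the weakly mixing
$E$-systems.

\begin{ques}
Is there a transitive system in $\M_{pi}^\perp$ which is not an
$M$-system?
\end{ques}

\end{document}
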